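# Linearly finite orders: structure, quantifier elimination and countable models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanović, Moconja and Ilić studied three conditions on theories of linearly ordered structures, (SLB) ⇒ (LB) ⇒ (LF). They classified the (SLB) theories and left the two larger classes open. We classify both, without parameters, and prove quantifier elimination for each. We then extend the theorems of Rubin and Rast from colored orders to all countable (LF) theories. Such a theory has finitely many or continuum many countable models, and we determine the Borel complexity of its isomorphism relation. In a finite language it is ℵ₀-categorical or Borel complete.

## 1. Introduction

### 1.1 Known results

Let $T$ be a complete theory with infinite models and a distinguished linear order $<$. The following conditions are studied in [TMI].

* **(LF)** For every formula $\varphi(\bar x;\bar y)$ there is $n$ such that, for every initial segment $C$ of a model $M$, the tuples from $M\setminus C$ realize at most $n$ $\varphi$-types over $C$.
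* **(LB)** The type of an increasing tuple is determined by the types of its consecutive pairs.
* **(SLB)** If an automorphism $\sigma$ of a model preserves an initial segment $C$, then the map equal to $\sigma$ on $C$ and to the identity elsewhere is an automorphism.

Both implications (SLB) ⇒ (LB) ⇒ (LF) are strict. The main theorem of [TMI] says that $T$ has (SLB) exactly when it is definitionally equivalent to the theory of a colored order (a linear order with unary predicates) expanded by convex equivalence relations. It comes with a quantifier elimination refining Simon's [Si].

At the end of their Section 4, the authors of [TMI] suggest a description of (LF) structures. They note that they could not find a quantifier elimination even for (LB). I know of no later solution. The description of binary definable sets in [MT2] assumes weak quasi-o-minimality, which can fail under (LB).

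Rubin [Ru] proved that a countable complete theory of colored orders has finitely many or $2^{\aleph_0}$ countable models. Rast [Ra] classified the isomorphism relations of these theories up to Borel bireducibility. Moconja and Tanović proved Vaught's conjecture for binary stationarily ordered theories [MT1], and Martin's conjecture for almost ℵ₀-categorical weakly quasi-o-minimal theories [MT3]. An (LF) theory need be neither binary nor weakly quasi-o-minimal (Example 3.2).

### 1.2 New results

A **thread sort** over a linear order $(M,<)$ is a set $X$ together with a relation assigning to each $t\in X$ a nonempty convex set $\operatorname{supp}t\subseteq M$. We say that $t$ *passes through* the points of its support. We require a finite bound, the **width**, on the number of threads through a point. Different threads may have the same support.

A relation $P\subseteq M\times X_1\times\dots\times X_n$, with $n\ge0$, is **local** if $P(a,t_1,\dots,t_n)$ implies that every $t_i$ passes through $a$. A partial function $M\to X'$ or $M\times X\to X'$ is local if its graph is. A **threaded order** is a linear order with any family of thread sorts and local relations.

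A **presentation** of $M\models T$ is a threaded order over $(M,<)$ that is $\emptyset$-definable in $M^{eq}$ and in which the structure $M$ is $\emptyset$-definable. It therefore has exactly the same $\emptyset$-definable relations on $M$. The same formulas give a presentation of every model of $T$.

A **chain formula** has the form
$$P\big(x_n,\ f_{n-1}(x_{n-1},\dots f_2(x_2,f_1(x_1))\dots)\big),$$
where $P$ and the $f_i$ are a $\emptyset$-definable local relation and local functions on $\emptyset$-definable thread sorts. It is false when the term is undefined. For $n=1$ it is a unary formula.

**Theorem A.** *The following are equivalent.*

1. *$T$ has (LF).*
2. *Every formula is equivalent to a Boolean combination of inequalities $x<y$ and chain formulas.*
3. *The models of $T$ have a presentation.*
4. *Some (equivalently, every) model $M$ is definable in an expansion of $(M,<)$ by unary predicates.*

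*In a finite language, the presentation can be taken to have finitely many sorts and relations.*

For (LB) no extra sorts are needed. A **wiring of width $w$** is an equivalence relation on a subset of $M\times\{1,\dots,w\}$, each class of which projects injectively onto a convex subset of $M$. We regard it as the family of binary relations $R_{ij}(x,y)$ saying that $(x,i)$ is equivalent to $(y,j)$.

**Theorem B.** *$T$ has (LB) if and only if it is definitionally equivalent to the theory of a linear order with a family of wirings. In that case every formula is equivalent to a Boolean combination of inequalities and relations $R_{ij}(x,y)$ of $\emptyset$-definable wirings.*

A wiring of width one amounts to a unary predicate and a convex equivalence relation. So the main theorem of [TMI] identifies (SLB) with the width-one case. No bound on the width suffices for (LB) (Example 3.1). The description of (LF) suggested in [TMI] fails in its most literal reading (Example 3.2).

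An **interval type** is a class, in the monster model, of the relation "lying in the same $\emptyset$-definable convex sets". For countable $T$, interval types form a compact metrizable quotient of $S_1(T)$. Call an interval type **tame** if its pairs realize only finitely many types over $\emptyset$. Write $\cong_T$ for isomorphism of countable models, and $=^+$ for equality of enumerated countable sets of reals.

**Theorem C.** *Let $T$ be a countable (LF) theory. If some interval type is not tame, then $T$ is Borel complete. Otherwise, let $\kappa$ be the number of nonisolated interval types.*

1. *If $\kappa$ is finite, $T$ has finitely many countable models, and exactly one if and only if $\kappa=0$.*
2. *If $\kappa=\aleph_0$, then $\cong_T$ is Borel bireducible with equality of reals.*
3. *If $\kappa>\aleph_0$, then $\cong_T$ is Borel bireducible with $=^+$.*

*In particular, $T$ has finitely many or $2^{\aleph_0}$ countable models. If the language is finite, $T$ is ℵ₀-categorical or Borel complete.*

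By Theorem A, this extends the theorems of Rubin and Rast to all reducts of colored orders that retain the order.

### 1.3 Credits and conventions

The counting function $N$ in Lemma 2.1, and the idea of comparing types where it is constant, come from [TMI, §4]. The equivalence of (1) and (4) in Theorem A has a known finite counterpart, which describes bounded linear clique-width by transductions of linear orders [Co, NORS]. Transductions may add arbitrary colors, whereas (2) and (3) allow no such choices.

The galaxies of §4 generalize a condensation of Rubin [Ru]. The overall plan for Theorem C, a local dichotomy followed by counting interval types, follows Rast [Ra].

We work in a monster model $\mathbb U$ and in $\mathbb U^{eq}$. "Definable" means $\emptyset$-definable, and "$\mathbb U$-definable" allows parameters. From [TMI] we use only the following.

**Fact 1.1** ([TMI, introduction and §2]).

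1. Colored orders with convex equivalence relations have (SLB), and (SLB) ⇒ (LB) ⇒ (LF).
2. (LF) can be checked in a single model. It is preserved by naming parameters and by reversing the order.
3. (LB) is equivalent to (SLB) restricted to segments $C=(-\infty,c]$. It implies that every formula is a Boolean combination of binary formulas.

## 2. The structure theorem

The main step shows that a thread can carry all the information a formula needs from one point to a later one.

**Lemma 2.1.** *Assume (LF). Let $Y$ be a definable set, $\pi:Y\to\mathbb U$ a definable map with finite fibers, and $\varphi(s;\bar y)$ a formula, where $s$ ranges over $Y$ and $\bar y$ is a nonempty real tuple. There are definable thread sorts $X_1,\dots,X_K$, definable partial maps $g_k:Y\to X_k$, and formulas $\varphi_k(t;\bar y)$ with the following properties.*

*(a) When defined, $g_k(s)$ passes through $\pi s$.*

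*(b) If $\pi s<b=\min\bar y$, then some $g_k(s)$ passes through $b$. For the largest such $k$,*
$$\varphi(s;\bar y)\iff\varphi_k(g_k(s);\bar y).$$

*(c) If $T$ has (LB) and $\pi=\mathrm{id}_{\mathbb U}$, then $t\in\operatorname{dcl}^{eq}(c)$ whenever $t\in X_k$ passes through $c$.*

*Proof.* Write $s\equiv_b s'$ if $\varphi(s;\bar y)\leftrightarrow\varphi(s';\bar y)$ for all $\bar y$ from $[b,\infty)$. These equivalence relations become coarser as $b$ increases. Put $Y_a=\{s:\pi s\le a\}$. For $a<b$, let $N(a,b)$ be the number of $\equiv_b$-classes on $Y_a$.

*Step 1: $N$ is bounded.* By compactness, the fibers of $\pi$ have size at most some $m$. Apply (LF), in the reversed order, to
$$\psi(x;\bar y,\bar y'):=\forall s\,\big(\pi s=x\to(\varphi(s;\bar y)\leftrightarrow\varphi(s;\bar y'))\big).$$
The points $\le a$ realize at most $n$ $\psi$-types over $(a,\infty)$, with $n$ independent of $a$. Choose representatives. Their fibers contain at most $nm$ elements in total. Two tuples from $(a,\infty)$ that give the same values of $\varphi$ on these elements do so on all of $Y_a$. Thus the truth table of $\varphi$ between $Y_a$ and tuples from $(a,\infty)$ has at most $2^{nm}$ distinct columns. Hence $N\le K:=2^{2^{nm}}$. In particular, $N$ is definable.

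*Step 2: the threads.* For $1\le k\le K$, put
$$I_k(a)=(-\infty,a]\cup\{b>a:N(a,b)\ge k\}.$$
This is an initial segment, since $N(a,b)$ is nonincreasing in $b$. Let $Y^k$ consist of those $s$ for which $I_k(\pi s)$ has a point above $\pi s$. On $Y^k$ define
$$s\approx_k s'\iff I_k(\pi s)=I_k(\pi s')\text{ and }s\equiv_b s'\text{ for some }b\in I_k(\pi s).$$
This is an equivalence relation: for transitivity, take the larger witness $b$. Let $g_k:Y^k\to X_k$ be the quotient map. For a class $t$ with common segment $I$, put
$$\operatorname{supp}t=\{c\in I:\pi s\le c\text{ for some }s\in t\}.$$
This set is nonempty and convex, and (a) holds.

We bound the width. A thread through $c$ has segment $I_k(a)\ni c$ for some $a\le c$. Such a segment is determined by its intersection with $(c,\infty)$. So (LF), applied to the formula $y\in I_k(x)$, bounds the number of these segments independently of $c$.

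Each segment $I$ belongs to at most $K$ threads. Indeed, let $s_1,\dots,s_r$ represent distinct threads with segment $I$, and let $a=\max_i\pi s_i$. There is $b\in I$ above $a$. The $s_i$ are pairwise $\equiv_b$-inequivalent, so $r\le N(a,b)\le K$.

*Step 3: proof of (b).* For $b>\pi s$, the thread $g_k(s)$ exists and passes through $b$ exactly when $N(\pi s,b)\ge k$. So the largest such $k$ is $N(\pi s,b)\ge1$.

Suppose that $s\approx_k s'$, that $\pi s,\pi s'<b$, and that $N(\pi s,b)=N(\pi s',b)=k$. We claim that $s\equiv_b s'$. Put $a=\max(\pi s,\pi s')$. Choose $b'\in I_k(a)$ with $s\equiv_{b'}s'$. Since $b\in I_k(a)$, we may assume $b'\ge b$. Then
$$k\le N(a,b')\le N(a,b)=k.$$
Thus $\equiv_b$ and its coarsening $\equiv_{b'}$ coincide on $Y_a$, proving the claim. Hence (b) holds with
$$\varphi_k(t;\bar y):=\exists s\,\big(g_k(s)=t\wedge\pi s<\min\bar y\wedge N(\pi s,\min\bar y)=k\wedge\varphi(s;\bar y)\big).$$

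*Step 4: proof of (c).* Write $t=g_k(a)$ with $a\le c\in I_k(a)$. Let $\sigma$ be an automorphism fixing $c$. By Fact 1.1(3), some automorphism $\sigma'$ agrees with $\sigma$ on $(-\infty,c]$ and fixes $[c,\infty)$ pointwise. Then $I_k(\sigma'a)=\sigma'I_k(a)=I_k(a)$ and $\sigma'a\equiv_c a$. Therefore $\sigma t=g_k(\sigma'a)=t$. ∎

**Proposition 2.2.** *Assume (LF). On tuples $x_1<\dots<x_n$, every formula is equivalent to a Boolean combination of chain formulas $\chi(x_1,\dots,x_j)$, $j\le n$, with the variables in this order.*

*Proof.* We prove a slightly stronger statement. Allow an additional variable $t$, ranging over the threads through $x_1$ in a definable thread sort, and let the innermost term of a chain formula be $f_1(x_1,t)$. The proposition is the case of a one-element sort with support $\mathbb U$.

For $n=1$, the formula is a local relation $P(x_1,t)$. For $n>1$, apply Lemma 2.1 to
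$$Y=\{(a,t):a\in\operatorname{supp}t\},\qquad\pi(a,t)=a,\qquad\bar y=(x_2,\dots,x_n).$$
The $g_k$ are local functions, so "$g_k(x_1,t)$ passes through $x_2$" is a chain formula $\gamma_k$. The given formula is equivalent to
$$\bigvee_k\Big(\gamma_k\wedge\bigwedge_{l>k}\neg\gamma_l\wedge\varphi_k(g_k(x_1,t);x_2,\dots,x_n)\Big).$$
Apply the induction hypothesis to $\varphi_k(t';x_2,\dots,x_n)$, with $t'$ passing through $x_2$, and substitute $g_k(x_1,t)$ for $t'$. ∎

**Proof of Theorem A.** For (1)⇒(2), split a formula according to the order type of its variables and apply Proposition 2.2. For (2)⇒(3), take the sorts and local relations needed to express the symbols of the language. Each symbol needs only finitely many. If (4) holds for some model, then (1) follows from Fact 1.1.

It remains to derive (4) for every model from (3). We use two standard coloring arguments.

First, a thread sort $X$ of width $w$ splits into sets $X^1,\dots,X^w$, each having pairwise disjoint supports. By compactness it suffices to split a finite subset. Process its threads in order of their left cuts. The earlier threads meeting the current thread all share a point with it. There are therefore at most $w-1$ of them, and greedy coloring works.

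Second, every linear order has a 3-coloring with no monochromatic interval $[x,y]$, $x<y$. By Zorn's lemma, choose a maximal pair of disjoint sets $S_0,S_1$ such that between any two points of either lies a point of the other. Give the remaining points the third color. If $[x,y]$ missed $S_0\cup S_1$, we could add $x$ and $y$, one to each set. Indeed, the nearest points of $S_0\cup S_1$ on the two sides, if both exist, have different colors, so one of the two assignments preserves the condition.

Order each $X^i$ by supports and color it in this way. For each color, name the union of the corresponding supports by a unary predicate. Two points $a<b$ lie on the same thread of $X^i$ exactly when $[a,b]$ is contained in one of these three predicates. Thus each $X^i$ is interpretable.

Finally, for each local relation $P$ and indices $i_1,\dots,i_n$, name the set of $a$ such that $P(a,t_1,\dots,t_n)$ holds for the threads $t_j\in X_j^{i_j}$ through $a$. The resulting colored order interprets the presentation, by the identity on $M$. ∎

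## 3. Linear binarity, and two examples

**Proof of Theorem B.** In any wiring, for $a\le c\le b$,
$$R_{ij}(a,b)\iff\bigvee_l\big(R_{il}(a,c)\wedge R_{lj}(c,b)\big).$$
Hence an automorphism fixing $c$ remains an automorphism when replaced by the identity above $c$. Being a wiring is a first-order property, so Fact 1.1(3) gives (LB).

Conversely, assume (LB). A definable unary set $D$ is given by the width-one wiring $x=y\in D$. By Fact 1.1(3), it remains to treat a formula $\varphi(x,y)$ on pairs $x<y$.

Apply Lemma 2.1 with $\pi=\mathrm{id}$. It expresses $\varphi$ as a Boolean combination of formulas $P(y,g_k(x))$ with $P$ local. Fix $k$. By (c) and compactness, there are definable partial functions $e_1,\dots,e_w$ such that, for every $a$, the defined values $e_i(a)$ list the threads of $X_k$ through $a$ without repetition. The relations $R_{ij}(x,y):\Leftrightarrow e_i(x)=e_j(y)$ form a definable wiring, and
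$$P(y,g_k(x))\iff\bigvee_{i,j}\big(g_k(x)=e_i(x)\wedge R_{ij}(x,y)\wedge P(y,e_j(y))\big).$$
The first and last conjuncts are unary. This proves the elimination, and with it the definitional equivalence. ∎

**Example 3.1 (the width cannot be bounded).** Let $p$ be prime and let $\gamma:\mathbb Q\to\mathbb Z/p$ have dense fibers. Expand $(\mathbb Q,<)$ by the wiring $\gamma(x)+i=\gamma(y)+j$, of width $p$. The case $p=3$ occurs in [TMI]. This structure has (LB), but has no presentation with all widths below $p$.

Indeed, the structure is homogeneous, so supports are intervals with endpoints in $\mathbb Q\cup\{\pm\infty\}$. A support other than a point or $\mathbb Q$ would have infinitely many conjugates through one point, which is impossible.

Choose an automorphism $\sigma$ that preserves the cut at $\sqrt2$ and adds $1$ to $\gamma$. If all widths are below $p$, then $\tau=\sigma^{(p-1)!}$ fixes every thread with support $\mathbb Q$. Act by $\tau$ on the points below $\sqrt2$ and the threads supported there, and trivially on everything else. This is an automorphism of the presentation. It does not preserve the wiring, since $p\nmid(p-1)!$.

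**Example 3.2 (quotients of the home sort do not suffice).** The suggestion in [TMI] is to refine convex equivalence relations into finitely many pieces and add structure on the finite quotients.

Order $M=\mathbb Q^2$ lexicographically, and let $E$ be equality of first coordinates. Let $R$ split each $E$-class into four dense sets, labeled $1,2,3,4$. Call a pair *good* if it is $E$-related but not $R$-related. Let $P(x,y,z,u)$ say that $(x,y)$ and $(z,u)$ are good and have equal or complementary sets of labels. The structure $(M,<,E,R,P)$ has (LF) by Fact 1.1.

By back-and-forth, its automorphisms can move the $E$-classes by any automorphism of $(\mathbb Q,<)$. They can also apply to the labels in the various classes any permutations with the same image under $S_4\to S_3$. There are exactly three orbits of increasing pairs, distinguished by $E$ and $R$. So the only definable equivalence relations are equality, $R$, $E$ and $M^2$.

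Consider a definable relation that holds only within single classes of a definable convex equivalence relation, and is invariant under a definable finite refinement of it. The only nontrivial case is the refinement $R$ of $E$. Since all of $S_4$ acts on the labels of a class, the relation is definable from $E$ and $R$. But $P$ is not definable in $(M,<,E,R)$: transpose two labels in just one $E$-class.

What is missing is three threads with support $M$, the three pairings of $\{1,2,3,4\}$. The example is not binary. It is not weakly quasi-o-minimal either, since it has a single 1-type and each $R$-class has infinitely many convex components.

## 4. Galaxies

From now on $T$ is countable and has (LF). Put $A=\operatorname{acl}^{eq}(\emptyset)$. This set is countable and lies in $N^{eq}$ for every $N\prec\mathbb U$.

In §§4–6, a *thread* is an element of an $A$-definable thread sort, considered together with that sort. By Fact 1.1(2), Proposition 2.2 holds over $A$. Call a thread **global** if it belongs to $A$, and **small** otherwise.

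Write $a\sim b$ if $a=b$, or if $a$ and $b$ are joined by a finite sequence of small threads whose consecutive supports meet. This is an $\operatorname{Aut}(\mathbb U)$-invariant equivalence relation with convex classes. We call the classes **galaxies** and write $G(a)$ for the galaxy of $a$.

We use two observations, for a small parameter set $B$.

* **(O1)** A convex set definable over $\operatorname{acl}^{eq}(B)$ is $B$-definable. Its finitely many conjugates are ordered lexicographically by their two cuts, so each is fixed.
* **(O2)** Suppose $A\subseteq B$ and $\operatorname{supp}t$ contains a nonempty initial or final segment of a $B$-invariant set. Then $t\in\operatorname{acl}^{eq}(B)$. Any finitely many $B$-conjugates of $t$ share a point, so the width bounds their number.

Let $\Pi$ be an interval type. An endpoint of $\Pi$ would be definable, so $\Pi$ is a definable singleton or has no endpoints. By (O1), the support of a global thread meeting $\Pi$ contains $\Pi$. By (O2), the support of a small thread meeting $\Pi$ is *bounded in* $\Pi$: there are points of $\Pi$ strictly above it and strictly below it. In particular, every galaxy lies in one interval type.

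**Lemma 4.1 (independence).** *Let $\bar a_1<\dots<\bar a_m$ be finite tuples, each contained in one galaxy, with these galaxies distinct. Let $\bar b_1<\dots<\bar b_m$ be another such sequence. If $\operatorname{tp}(\bar a_i/A)=\operatorname{tp}(\bar b_i/A)$ for all $i$, then the concatenations have the same type over $A$.*

*Proof.* We may assume that the concatenations are increasing tuples $(a_l)$ and $(b_l)$. For each $i$, choose an automorphism over $A$ taking $\bar a_i$ to $\bar b_i$. Let $\sigma_l$ be the one chosen for the subtuple containing position $l$.

Evaluate a chain formula over $A$ along both tuples, obtaining successive threads $t_l$ and $u_l$. We show inductively that $t_l$ is defined exactly when $u_l$ is, and that then $u_l=\sigma_lt_l$. This is clear for $l=1$.

Given this for $l$, we claim that $t_l$ passes through $a_{l+1}$ exactly when $u_l$ passes through $b_{l+1}$, and that then $u_l=\sigma_{l+1}t_l$. Within one subtuple this is clear. Between two subtuples, either passing condition forces the threads to be global. Then $u_l=t_l=\sigma_{l+1}t_l$, and the other passing condition follows.

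Since $\sigma_{l+1}$ preserves the next local function or relation, the induction continues and the chain formula has the same value on both tuples. Apply Proposition 2.2. ∎

Consequently, for a subtuple $\bar s_0$ of $\bar s$,
$$\operatorname{tp}(c/A\bar s_0)\vdash\operatorname{tp}(c/A\bar s)\tag{$*$}$$
in each of two situations:

* $\bar s_0$ contains all entries of $\bar s$ in the interval type of $c$;
* $\bar s_0=\bar s\cap G(c)$ is nonempty.

For $a$ in an infinite interval type $\Pi$, let $\mathcal D(a)$ be the family of $a$-definable convex sets that contain $a$ and are bounded in $\Pi$. It is countable and closed under finite unions.

**Lemma 4.2.** *Let $\Pi$ be an infinite interval type.*

*(a) For $a\in\Pi$, we have $G(a)=\bigcup\mathcal D(a)$, and this set is bounded in $\Pi$.*

*(b) Every $p\in S_1(A)$ realized in $\Pi$ is realized above and below each galaxy of $\Pi$, and strictly between any two of them.*

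*(c) If $a\sim b$ in $\Pi$, then $(a,b)$ satisfies an $A$-formula $\rho$ such that $a'\in\Pi$ and $\rho(a',b')$ imply $a'\sim b'$.*

*Proof.* Suppose a small thread $t$ meets $D\in\mathcal D(a)$. Either its support lies in $D$, or it contains an initial or final segment of $D$. In the latter case the support is $a$-definable by (O2) and (O1). Either way, $D\cup\operatorname{supp}t\in\mathcal D(a)$. Starting with $\{a\}$, we get $G(a)\subseteq\bigcup\mathcal D(a)$. This countable union is bounded in $\Pi$ by saturation.

The realizations of $p$ are cofinal in $\Pi$. Otherwise compactness gives $\theta\in p$ and $b\in\Pi$ with $\theta(\mathbb U)<b$. The downward closure of $\theta(\mathbb U)$ then splits $\Pi$, contrary to (O1). Likewise the realizations are coinitial.

Given $G(a)<G(b)$ in $\Pi$, choose $c\models p$ above $G(a)$ and $b'\models\operatorname{tp}(b/A)$ above $G(c)$. By Lemma 4.1, an automorphism over $Aa$ takes $b'$ to $b$. It takes $c$ between the two galaxies, proving (b).

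Suppose $D\in\mathcal D(a)$ contains $b\notin G(a)$, say $b>G(a)$. By Lemma 4.1, $D$ contains every realization of $\operatorname{tp}(b/A)$ above $G(a)$. So $D$ is cofinal in $\Pi$, a contradiction. This completes (a).

For (c), we may assume $a\ne b$. Take a sequence of small threads joining them. From each sort involved, delete the finitely many threads whose support contains $\Pi$. These are global, so the remaining sets are $A$-definable. Any remaining thread that meets $\Pi$ is small and lies inside $\Pi$. Let $\rho$ assert the existence of a joining sequence from these sets. ∎

By (a) and compactness, distinct points $a,b$ satisfy $a\sim b$ exactly when there is an $a$-definable convex set $D\ni a,b$ such that every definable convex set containing $a$ has points above and below $D$. Thus $\sim$ is a Borel condition on 2-types.

We next build models. A **block** is a nonempty set $N\cap G$, where $N\prec\mathbb U$ is countable and $G$ is a galaxy. A galaxy is **right-open** if it has no cofinal $\mathbb U$-definable subset.

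Fix a countable $N\prec\mathbb U$ and an infinite interval type $\Pi$. Let $I$ be a countable linear order whose points $i$ are labeled by blocks $h_i\subseteq\Pi$. Using Lemma 4.2(b) one index at a time, choose $A$-conjugates $h_i'$ of $h_i$ in distinct galaxies $G_i$, ordered as $I$. Put
$$M(I)=(N\setminus\Pi)\cup\bigcup_{i\in I}h_i'.$$
By Lemma 4.1, the type of a tuple in $M(I)$ depends only on the corresponding elements of $N$ and the $h_i$, and on the order of the finitely many indices involved.

**Lemma 4.3.** *Suppose that for every $A$-formula $\theta(x)$ with a solution in $\Pi$, and all $i<j$ in $I\cup\{\pm\infty\}$, one of the following holds:*

* *$\theta$ has a solution in some $h_k$ with $i<k<j$;*
* *$i\in I$ and $G_i$ is right-open.*

*Then $M(I)\prec\mathbb U$.*

*Proof.* We use the Tarski–Vaught test. Suppose $\psi(c,\bar s)$ holds, with $\bar s$ from $M(I)$.

*Case 1: $c\in G_i$.* Enlarge $\bar s$ to include a point $a\in h_i'$. Choose $D\in\mathcal D(a)$ containing $c$. By $(*)$ and compactness, some consistent formula over $A\cup(\bar s\cap G_i)$ implies $\psi(x,\bar s)\wedge x\in D$. Write $h_i'=N_i\cap G_i$ with $N_i\prec\mathbb U$. This formula has a solution in $N_i$, and that solution lies in $h_i'$.

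*Case 2: $c\in\Pi\setminus\bigcup_iG_i$.* Let $a\in G_i$ and $b\in G_j$ be the nearest entries of $\bar s\cap\Pi$ below and above $c$. If one is missing, use the corresponding infinite index and omit the corresponding condition below. By Lemma 4.1, every realization of $p=\operatorname{tp}(c/A)$ between $G_i$ and $G_j$ satisfies $\psi(x,\bar s)$. By Lemma 4.2(a) and compactness,
$$\theta(x)\wedge D<x<D'\ \Longrightarrow\ \psi(x,\bar s)$$
for some $\theta\in p$, $D\in\mathcal D(a)$ and $D'\in\mathcal D(b)$. If the first alternative in the hypothesis holds, we are done.

Otherwise $G_i$ is right-open. Then $\theta$ has a solution in $G_i$ above $D$. For if not, Lemma 4.2(b) shows that
$$\{x\ge a:\neg\exists y\,(\theta(y)\wedge D<y\le x)\}=G_i\cap[a,\infty),$$
a cofinal $\mathbb U$-definable subset of $G_i$. Apply Case 1 to this solution.

*Case 3: $c\notin\Pi$.* By $(*)$, some consistent formula over $A\cup(\bar s\setminus\Pi)$ implies $\psi(x,\bar s)$. It has a solution in $N$. That solution either lies in $N\setminus\Pi$ or is covered by Cases 1 and 2. ∎

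## 5. Borel completeness

Every isomorphism between countable elementary submodels extends to an automorphism of $\mathbb U$. It therefore preserves each interval type and the relation $\sim$. It may permute the types over $A$, and the coding below allows for this.

**Proposition 5.1.** *If an interval type $\Pi$ is not tame, then $T$ is Borel complete.*

*Proof.* We reduce isomorphism of countably infinite linear orders, which is Borel complete [FS]. Given such an order $L$, let $\zeta L$ result from replacing each point by a copy of $\mathbb Z$. It determines $L$ and is never dense.

Call a countable family $H$ of blocks in $\Pi$ *ample* if every $A$-formula with a solution in $\Pi$ has a solution in a member of $H$. Ample families exist. Let $Q_H$ be $\mathbb Q$ labeled by $H$, with every label dense.

In each case below we define a labeled order $I_L$ satisfying the hypothesis of Lemma 4.3. By the remark before that lemma, $M(I_L)$ has a copy on $\omega$ depending in a Borel way on $L$, and $L\cong L'$ implies $M(I_L)\cong M(I_{L'})$. It then suffices to recover $L$.

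**Case 1: some galaxy in $\Pi$ is not $\mathbb U$-definable.** A galaxy with both a cofinal and a coinitial $\mathbb U$-definable subset is $\mathbb U$-definable. So, reversing the order if necessary, there is a right-open galaxy. Choose a block $h$ in it and an ample family $H$. Put
$$I_L=Q_H+\zeta L+Q_H,$$
with the middle part labeled by $h$. The galaxies of $\Pi$ met by $M(I_L)$ have order type $I_L$. Those with an immediate successor form $\zeta L$.

**Case 2: all galaxies in $\Pi$ are $\mathbb U$-definable.**

*Claim. There are a type $r$ over $A$, realized by a finite tuple in a galaxy of $\Pi$, and an ample family $H$ whose members all omit $r$.*

Let $S\subseteq S_1(A)$ be the compact set of types realized in $\Pi$. For a galaxy $G$, let $S_G$ be the set of types realized in $G$. It is closed because $G$ is $\mathbb U$-definable. Two such sets are equal if the galaxies are $A$-conjugate, and disjoint otherwise.

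If some $S_G$ has empty interior in $S$, choose $r\in S_G$. Every $A$-formula with a solution in $\Pi$ has one in a galaxy not conjugate to $G$. Blocks containing such solutions form the required family.

Otherwise every $S_G$ has nonempty interior. Fix $G$, and choose $b\in G$ and $\theta\in\operatorname{tp}(b/A)$ such that every type in $S$ containing $\theta$ lies in $S_G$. For $a\in G$, take $\rho$ from Lemma 4.2(c). The formula $\exists y\,(\rho(x,y)\wedge\theta(y))$ defines a neighborhood of $\operatorname{tp}(a/A)$ in $S$ contained in $S_G$. Thus every $S_G$ is open. By compactness, there are finitely many galaxies in $\Pi$ up to $A$-conjugacy.

Since $\Pi$ is not tame, Lemma 4.1 now shows that some galaxy $G$ realizes infinitely many 2-types over $A$. Let $e$ be its canonical parameter. Tuples in $G$ with the same type over $A$ have the same type over $Ae$, since an automorphism matching them preserves $G$.

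By compactness, some pair in $G$ has a nonisolated type over $Ae$. Let $r$ be its type over $A$. The omitting types theorem gives a countable $N'\prec\mathbb U$ with $e\in N'^{eq}$ such that $N'\cap G$ omits $r$. This block contains a solution of every $A$-formula that has one in a conjugate of $G$. For the other formulas, use blocks in galaxies not conjugate to $G$. These also omit $r$. The claim follows.

Choose a block $h$ realizing $r$, and put
$$I_L=Q_H+\sum_{l\in\zeta L}(1+Q_H),$$
with each displayed point $1$ labeled by $h$. This order is dense without endpoints, and every label from $H$ is dense in it.

For a type $q$ over $A$ of a finite tuple, let $O_q(M)$ be the ordered set of galaxies $G\subseteq\Pi$ for which $G\cap M$ realizes $q$. The set of order types of the $O_q(M)$, as $q$ varies, is an isomorphism invariant of $M$.

Take $M=M(I_L)$. If $q$ is realized in a member of $H$, then $O_q(M)\cong\mathbb Q$. Otherwise $O_q(M)$ is empty or isomorphic to $\zeta L$, and the latter holds for $q=r$. So the invariant determines $L$. ∎

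## 6. Tame interval types

**Lemma 6.1.** *Let $\Pi$ be tame. Then $G(a)$ is $a$-definable for each $a\in\Pi$, and $\Pi$ realizes finitely many $n$-types over $A$ for every $n$.*

*Proof.* We induct on the number of 2-types realized in $\Pi$, simultaneously for all countable (LF) theories. The singleton case is trivial, so let $\Pi$ be infinite.

There are finitely many 1-types over $a$ in $\Pi$. Hence $\mathcal D(a)$ is finite and $G(a)$ is $a$-definable.

There are also finitely many 1-types over $A$ in $\Pi$. Otherwise Ramsey's theorem gives an infinite sequence of points with distinct types over $A$ whose pairs, in sequence order, all have the same type over $\emptyset$. Having distinct types over $A$ is an invariant property of a pair. Compactness would therefore produce arbitrarily many types over $A$, which is impossible.

Fix a galaxy $G\subseteq\Pi$ with canonical parameter $e$. Pairs in $G$ with the same type have the same type over $e$. So $G$ realizes strictly fewer 2-types over $e$ than $\Pi$ does over $\emptyset$, since $\Pi$ also has pairs from different galaxies.

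Name $G$ by a predicate. In the resulting (LF) theory, $G$ is a finite union of interval types to which the induction hypothesis applies. By Lemma 4.1 in that theory, $G$ realizes finitely many $n$-types over $\operatorname{acl}^{eq}(e)\supseteq A$. There are finitely many galaxies in $\Pi$ up to $A$-conjugacy, so Lemma 4.1 in $T$ finishes the proof. ∎

For the rest of this section, all interval types are tame. The **kind** of a galaxy is its $A$-conjugacy class. For countable $M\prec\mathbb U$ and infinite $\Pi$, let $\operatorname{inv}_\Pi(M)$ record:

* whether $M$ meets no galaxy, one galaxy, or more than one galaxy of $\Pi$;
* whether there is a first or a last among these galaxies, and the kind of each that exists.

This invariant has finitely many possible values. If $\Pi$ is isolated, hence definable, it has only one: by elementarity and Lemma 6.1, $M$ meets $\Pi$ with no first or last galaxy.

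**Lemma 6.2.** *If $\operatorname{inv}_\Pi(M)=\operatorname{inv}_\Pi(M')$ for every infinite $\Pi$, then $M\cong M'$.*

*Proof.* Galaxies met by $M$ are $M$-definable, and each 1-type over $A$ in $\Pi$ is isolated relative to $\Pi$. By Lemma 4.2(b) and elementarity, between any two galaxies of $\Pi$ that it meets, $M$ meets galaxies of every kind occurring in $\Pi$. The same holds for $M'$. Cantor's back-and-forth argument gives a bijection, preserving order and kind, between the galaxies of $\Pi$ met by $M$ and those met by $M'$.

Corresponding blocks admit an $A$-elementary bijection. Indeed, after conjugating over $A$, we may assume they lie in the same galaxy $G$, with canonical parameter $e$. Both models contain $e$ as an imaginary. All types over $Ae$ of finite tuples from $G$ are isolated, by Lemma 6.1. So back-and-forth applies.

By Lemma 4.1, the union of these bijections, together with the identity on singleton interval types, is elementary. ∎

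**Proof of Theorem C(1)–(3).** Let $Z$ be the closed set of nonisolated interval types. If $Z$ is finite, Lemma 6.2 gives finitely many countable models, and one if $Z$ is empty. If $Z$ is nonempty, $S_1(T)$ is infinite, so $T$ is not ℵ₀-categorical. This proves (1).

*Upper bounds.* For $a\in M$, let $\varepsilon_M(a)$ record whether $G(a)$ is first, and whether it is last, among the galaxies of its interval type met by $M$. Put
$$J(M)=\{(\operatorname{tp}(\bar a),\varepsilon_M(a_1),\dots,\varepsilon_M(a_n)):n\ge1,\ \bar a\in M^n\}.$$
This countable set is an isomorphism invariant. It has an enumeration that is Borel in $M$, because $\sim$ is Borel.

Suppose $J(M)=J(M')$. The models meet the same interval types. They also agree on the existence of first and last galaxies, and on whether these coincide. Given a finite set $F$ of infinite interval types, choose $\bar a$ in $M$ with an entry in each of the first and last galaxies over $F$. A matching tuple in $M'$ yields $\sigma_F\in\operatorname{Aut}(\mathbb U)$ such that
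$$\operatorname{inv}_\Pi(\sigma_FM)=\operatorname{inv}_\Pi(M')\qquad(\Pi\in F).$$

The profinite group $\operatorname{Aut}(\mathbb U)/\operatorname{Aut}(\mathbb U/A)$ acts continuously on the finite set of kinds in each $\Pi$, because finitely many $A$-formulas separate its 1-types over $A$. By compactness, a single $\sigma$ works for all $\Pi$. Lemma 6.2 gives $M\cong M'$.

Thus $J$ reduces $\cong_T$ to $=^+$. If $Z$ is countable, there are countably many interval types. Lemmas 4.1 and 6.1 then show that every $S_n(T)$ is countable. So $J(M)$ is a subset of a fixed countable set, and $J$ reduces $\cong_T$ to equality of reals.

*Lower bounds.* We choose a countable model $N$ and a set $Z_0\subseteq Z$ of interval types omitted by $N$.

A nonisolated interval type contains no nonempty definable set, since the convex hull of such a set would isolate it. If $Z$ is countably infinite, the omitting types theorem therefore lets us take $Z_0=Z$. If $Z$ is uncountable, take any countable $N$. The members of $Z$ that it omits form an uncountable Borel set, and we let $Z_0$ be a Cantor subset.

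Given an enumerated countable $S\subseteq Z_0$, build an elementary chain of countable models $N=N_0\prec N_1\prec\cdots$. For every $\Pi\in S$, require $N_{m+1}$ to contain points of $\Pi$ above and below all galaxies of $\Pi$ met by $N_m$. By Lemma 4.2 and the remark following it, these requirements form a consistent countable theory depending in a Borel way on the data. The Henkin construction therefore produces the chain in a Borel way. Let $N'$ be its union and put
$$M_S=N\cup\bigcup_{\Pi\in S}(\Pi\cap N').$$

We check that $M_S\prec N'$. Suppose $\psi(c,\bar s)$ holds, with $\bar s$ from $M_S$ and $c\in N'\setminus M_S$. Every entry of $\bar s$ in the interval type of $c$ lies in $N$. By $(*)$, some consistent formula over $N^{eq}$ implies $\psi(x,\bar s)$. So there is a solution in $N$.

For $\Pi\in S$, the model $M_S$ meets $\Pi$ with no first or last galaxy. On every other interval type it agrees with $N$. By Lemma 6.2, its isomorphism type depends only on $S$. Conversely, $S$ is the set of members of $Z_0$ that it realizes. This reduces equality on $2^{Z_0}$ to $\cong_T$ in case (2), and $=^+$ to $\cong_T$ in case (3). ∎

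## 7. Finite languages

The last assertion of Theorem C follows from Proposition 5.1, part (1), and the next proposition.

**Proposition 7.1.** *In an (LF) theory in a finite language, every tame interval type $\Pi$ is isolated.*

*Proof.* Fix a finite presentation, given by Theorem A, and consider only its threads. A *marked point* $\hat a$ is a point $a$ together with an enumeration of all threads through it. Each point has boundedly many markings. Since $\Pi$ is tame, pairs of marked points over $\Pi$ realize finitely many types.

Choose a definable function $\tau$ on pairs of marked points, with a finite number $f$ of values, such that:

* $\tau$ always determines the quantifier-free type of the pair in the presentation;
* among pairs over $\Pi$, $\tau$ determines the complete type.

The following holds for $a<b$ and $a'<b'$ in $\Pi$, by applying an automorphism.

> **(E)** If $\tau(\hat a,\hat b)=\tau(\hat a',\hat b')$, then for every $\hat c$ with $a<c<b$ there is $\hat c'$ with $a'<c'<b'$ such that $\tau(\hat a,\hat c)=\tau(\hat a',\hat c')$ and $\tau(\hat c,\hat b)=\tau(\hat c',\hat b')$.

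This is a first-order condition. By compactness, it holds throughout a definable convex set $V\supseteq\Pi$.

Fix marked points $\hat a,\hat b$ over $V$ with $a<b$. Consider two increasing sequences $(\hat c_i)_{i\le m}$ and $(\hat c_i')_{i\le m}$, both from $\hat a$ to $\hat b$, with
$$\tau(\hat c_i,\hat c_{i+1})=\tau(\hat c_i',\hat c_{i+1}')\qquad(i<m).$$
Send each $\hat c_i$ to $\hat c_i'$, entry by entry. Fix all points outside $(a,b)$ and all threads through them.

This is a well-defined partial isomorphism of the presentation. By convexity, a thread through two points of the domain passes through every $c_i$ between them. So all equalities and incidences are determined by those for consecutive pairs and those on the two fixed sides. A local relation involves only one point and threads through it, so local relations are preserved too.

By (E), these maps form a back-and-forth system, since every thread passes through some point. They are therefore elementary for the presentation, and hence for $T$.

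In particular, the type of $c\in(a,b)$ is determined by $\tau(\hat a,\hat c)$ and $\tau(\hat c,\hat b)$. Every open interval with endpoints in $V$ thus realizes at most $f^2$ types, so $V$ realizes at most $f^2+2$. Hence $V$ contains finitely many interval types, and $\Pi$ is isolated. ∎

## References

[Co] T. Colcombet, *A combinatorial theorem for trees*, ICALP 2007.

[FS] H. Friedman and L. Stanley, *A Borel reducibility theory for classes of countable structures*, J. Symbolic Logic 54 (1989), 894–914.

[MT1] S. Moconja and P. Tanović, *Stationarily ordered types and the number of countable models*, arXiv:1804.07231.

[MT2] S. Moconja and P. Tanović, *Does weak quasi-o-minimality behave better than weak o-minimality?*, arXiv:1811.05228.

[MT3] S. Moconja and P. Tanović, *Countable models of weakly quasi-o-minimal theories II*, arXiv:2603.06430.

[NORS] J. Nešetřil, P. Ossona de Mendez, R. Rabinovich and S. Siebertz, *Classes of graphs with low complexity: the case of classes with bounded linear rankwidth*, arXiv:1909.01564.

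[Ra] R. Rast, *The complexity of isomorphism for complete theories of linear orders with unary predicates*, arXiv:1504.03037.

[Ru] M. Rubin, *Theories of linear order*, Israel J. Math. 17 (1974), 392–443.

[Si] P. Simon, *On dp-minimal ordered structures*, arXiv:0909.4242.

[TMI] P. Tanović, S. Moconja and D. Ilić, *Around Rubin's "Theories of linear order"*, arXiv:1810.02324.
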